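\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\F}{\mathbb{F}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Strongly induced log-concavity and real zeros\\ of $q$-niform matroid invariants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao, Li, Xie, Yang and Zhang showed that the equivariant Kazhdan-Lusztig polynomials of uniform and $q$-niform matroids are inductively log-concave. They conjectured that these polynomials, the equivariant inverse Kazhdan-Lusztig polynomials and the equivariant $Z$-polynomials are all strongly inductively log-concave. We prove the three conjectures for every rank and corank. They amount to the Schur positivity of the Toeplitz minors of order two, and we show that positivity fails at order three whenever the corank is positive and the degree is at least two. We then prove that the ordinary Kazhdan-Lusztig polynomials and $Z$-polynomials of all $q$-niform matroids are real-rooted, with strictly interlacing zeros in consecutive ranks. In positive corank their coefficients satisfy $a_i^2>q^4a_{i-1}a_{i+1}$, and the constant $q^4$ is best possible.

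\medskip
\noindent\emph{AMS Classification 2020:} 05B35, 05E05, 20C30, 26C10

\section{Introduction}

The purpose of this paper is to determine how far the induced log-concavity of the Kazhdan-Lusztig invariants of uniform and $q$-niform matroids can be strengthened, and to locate the zeros of the corresponding ordinary polynomials in the $q$-niform case.

We begin with some background. For $m\ge0$ and $d\ge1$, write $U_{m,d}$ for the uniform matroid of rank $d$ and corank $m$. For a prime power $q$, the $q$-niform matroid $U_{m,d}(q)$ is the truncation to rank $d$ of the matroid of nonzero vectors in $\F_q^{m+d}$. We call $m$ the corank in this case too. These matroids carry actions of $\Sym_{m+d}$ and $\GL_{m+d}(\F_q)$ respectively. We consider three invariants of a matroid $M$: the Kazhdan-Lusztig polynomial $P_M(t)$ of Elias, Proudfoot and Wakefield \cite{EPW}, the inverse Kazhdan-Lusztig polynomial $Q_M(t)$ of Gao and Xie \cite{GX}, and the $Z$-polynomial $Z_M(t)$ of Proudfoot, Xu and Young \cite{PXY}. Each has an equivariant version whose coefficients are representations \cite{GPY,P21,PXY}.

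It was conjectured that $P_M(t)$ is always log-concave \cite{EPW} and even real-rooted \cite{GPYs}, and that $Z_M(t)$ is real-rooted, with interlacing zeros along suitable families \cite{PXY}. Cheng and Liu \cite{CL} recently disproved both conjectures on $P_M(t)$ by deleting points from finite projective geometries. For uniform matroids the answers are positive. After partial results in \cite{GLuXYZ,GPYs,XZ23}, Zhang \cite{Z26} proved that $P_M(t)$ is real-rooted for all sparse paving matroids. Xie and Zhang \cite{XZ26} did the same for $Z_M(t)$, and obtained strict interlacing for uniform matroids in consecutive ranks. For $q$-niform matroids, real-rootedness and interlacing of the $Z$-polynomials were proved for $m=0$ in \cite[Proposition 5.5]{PXY}. To our knowledge, the best result on $P_{U_{m,d}(q)}(t)$ for general $m$ has been its log-concavity, due to Gao, Li, Xie, Yang and Zhang \cite{GLXYZ}.

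That result comes from their notion of induced log-concavity, in which representations are multiplied by induction rather than by tensor product. They proved that the equivariant polynomials $P$ and $Q$ of $U_{m,d}$ and $U_{m,d}(q)$ are inductively log-concave \cite[Theorems 4.4 and 4.8]{GLXYZ}. They conjectured that $P$, $Q$ and $Z$ have the strong form of this property \cite[Conjectures 4.5, 4.10 and 4.12]{GLXYZ}, and proved the conjecture on $Z$ when $m=0$ or $d\le5$. The strong form has since been established for other invariants: by Gao, Li and Xie \cite{GLX} for inverse $Z$-polynomials of uniform and $q$-niform matroids, and by Xie, Zhang and Zhong \cite{XZZ} in the setting of thagomizer matroids.

We obtain the following results.
\begin{itemize}
\item[(I)] For all $m$, $d$ and $q$, the equivariant polynomials $P$, $Q$ and $Z$ of $U_{m,d}$ and $U_{m,d}(q)$ are strongly inductively log-concave. This settles the three conjectures of \cite{GLXYZ}. (See Theorems \ref{thm-P}, \ref{thm-Q} and \ref{thm-Z}.)
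\item[(II)] Result (I) says that all Toeplitz minors of order two are Schur positive. For $m\ge1$, each of the three polynomials has a minor of order three that is not Schur positive, as soon as its degree is at least two. (See Theorem \ref{thm-three}.)
\item[(III)] All zeros of $P_{U_{m,d}(q)}(t)$ and of $Z_{U_{m,d}(q)}(t)$ are simple and negative, and the zeros in ranks $d$ and $d+1$ strictly interlace. For $m\ge1$ the coefficients satisfy $a_i^2>q^4a_{i-1}a_{i+1}$, with an optimal constant. (See Theorem \ref{thm-real}.)
\end{itemize}
All three conjectures are derived from an inequality of Lam, Postnikov and Pylyavskyy \cite{LPP}. For the $Z$-polynomial, the main idea is to treat all ranks at once. Palindromicity then becomes the symmetry of a two-dimensional array, and the desired inequality splits into two inequalities for convolutions. The analogous conjectures for tensor products \cite{GPY,PXY} are not settled here; see Remark \ref{rem-open}.

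\section{Induced log-concavity}\label{sect-2}

This section fixes notation and collects the facts that pass from symmetric functions to representations, dimensions and zeros. We follow Macdonald \cite{Mac} for symmetric functions, with $h_r=0$ for $r<0$. The notation $f\ge_s g$ means that $f-g$ is Schur positive. Products of Schur positive functions are Schur positive.

For a partition $\lambda$ of $n$, let $V_\lambda$ be the corresponding irreducible representation of $\Sym_n$, and let $V_\lambda(q)$ be the corresponding irreducible unipotent representation of $\GL_n(\F_q)$. Write $*$ for induction from a Young subgroup in the first case, and for Harish-Chandra induction in the second. Define $\ch V_\lambda=\ch V_\lambda(q)=s_\lambda$ and extend linearly. In both cases
\begin{equation}\label{eq-ch}
\ch(V*V')=\ch V\cdot\ch V'.
\end{equation}
For $\GL_n(\F_q)$ this is the Comparison Theorem \cite[Theorem B]{Cur}.

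Following \cite{GLXYZ}, a polynomial $\sum_{i=0}^NC_it^i$ whose coefficients are representations of $\Sym_n$, or unipotent representations of $\GL_n(\F_q)$, is \emph{strongly inductively log-concave} if $C_i*C_j-C_{i-1}*C_{j+1}$ is an honest representation for $1\le i\le j\le N-1$. Induced log-concavity asks this only for $i=j$. By \eqref{eq-ch}, the strong condition reads
\begin{equation}\label{eq-strong}
\ch C_i\cdot\ch C_j\ge_s\ch C_{i-1}\cdot\ch C_{j+1}\qquad(1\le i\le j\le N-1).
\end{equation}
By iteration, \eqref{eq-strong} is equivalent to the Schur positivity of all $2\times2$ minors of the Toeplitz matrix $(\ch C_{c-r})_{r,c\ge0}$, where $C_i=0$ outside $0\le i\le N$.

Put $[x]=(q^x-1)/(q-1)$ for every integer $x$, and $[n]!=[1][2]\cdots[n]$. For $x\ge1$ we have
\begin{equation}\label{eq-qint}
[x+1]>q[x],\qquad [x]^2>[x-1][x+1].
\end{equation}
Define a linear map on symmetric functions by $\varphi(s_\lambda)=\dim V_\lambda(q)/[\,|\lambda|\,]!$. The index of a maximal parabolic subgroup is a Gaussian binomial coefficient, so \eqref{eq-ch} shows that $\varphi$ is a ring homomorphism. It sends $h_r$ to $1/[r]!$ and is positive on every nonzero Schur positive function.

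We shall use two elementary lemmas. The second is Hutchinson's criterion \cite{Hut}, in a form that records the positions of the zeros.

\begin{lem}\label{lem-elem}
\begin{itemize}
\item[(i)] Let $w_0,\dots,w_N$ be positive and log-concave. Then $w_r/(w_r+\cdots+w_N)$ is weakly increasing in $r$, and the partial sums $w_0+\cdots+w_r$ are log-concave.
\item[(ii)] Let $a_r,x_r\ge0$ and $b_r,y_r>0$ for $0\le r\le N$, with $x_0>0$. If $a_r/b_r$ is weakly increasing and $x_r/y_r$ is weakly decreasing, then
\[
\frac{\sum_r a_rx_r}{\sum_r b_rx_r}\le\frac{\sum_r a_ry_r}{\sum_r b_ry_r}.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Set $w_r=0$ outside the given range. For fixed $e\ge0$, the ratio $w_{r+e}/w_r$ weakly decreases and $w_{r-e}/w_r$ weakly increases with $r$. Summing the former over $e$ gives the first claim. Summing the latter shows that $W_r/w_r$ weakly increases, where $W_r=w_0+\cdots+w_r$. Hence so does $W_{r-1}/W_r=1-w_r/W_r$.

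(ii) After clearing denominators, the right side minus the left side equals $\sum_{r<s}(a_sb_r-a_rb_s)(x_ry_s-x_sy_r)$, which is nonnegative.
\end{proof}

\begin{lem}\label{lem-hut}
Let $f(t)=\sum_{i=0}^Na_it^i$ have positive coefficients, and put $\rho_i=a_{i-1}/a_i$. If $\rho_{i+1}>4\rho_i$ for $1\le i<N$, then $f$ has exactly one zero in each interval $(-2\rho_i,-\rho_i/2)$, where $1\le i\le N$, and it has no other zeros.
\end{lem}

\begin{proof}
Put $\rho_0=0$ and $\rho_{N+1}=\infty$. Suppose that $x>0$ and $2\rho_i\le x\le\rho_{i+1}/2$. The numbers $a_rx^r$ decrease as $r$ moves away from $i$ in either direction. The two neighbours of $a_ix^i$ are at most $a_ix^i/2$, and equality cannot hold for both. Bounding each alternating tail by its first term, we see that $f(-x)$ is nonzero with sign $(-1)^i$. So $f$ changes sign on each of the $N$ disjoint intervals in the statement.
\end{proof}

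\section{Schur positivity}\label{sect-3}

Here we prove the three inequalities on which Section \ref{sect-4} rests. Throughout this section $m\ge1$ is fixed. For partitions $\lambda$ and $\nu$, let $\lambda\vee\nu$ and $\lambda\wedge\nu$ be their coordinatewise maximum and minimum.

\begin{thm}[{\cite[Theorem 5]{LPP}}]\label{thm-LPP}
For all skew shapes $\lambda/\mu$ and $\nu/\rho$,
\[
s_{(\lambda\vee\nu)/(\mu\vee\rho)}\,s_{(\lambda\wedge\nu)/(\mu\wedge\rho)}\ge_s s_{\lambda/\mu}\,s_{\nu/\rho}.
\]
\end{thm}

Translating a shape leaves its skew Schur function unchanged, but it changes the left side of this inequality. The device of translating before applying Theorem \ref{thm-LPP} is taken from the proof of Okounkov's conjecture in \cite{LPP}.

For $i\ge0$ and $j\ge1$, put
\[
S(i,j)=s_{(m+j,(m+1)^i)/((m-1)^i)},
\]
and put $S(i,j)=0$ if $i<0$ or $j<1$. In particular, $S(0,j)=h_{m+j}$ for $j\ge1$.

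\begin{thm}\label{thm-key}
Let $0\le i_1\le i_2$ and $j_1\ge j_2\ge1$. Suppose that $i_3,i_4$ lie in $[i_1,i_2]$, that $j_3,j_4$ lie in $[j_2,j_1]$, and that $i_3+i_4=i_1+i_2$ and $j_3+j_4=j_1+j_2$. Then
\[
S(i_3,j_3)S(i_4,j_4)\ge_s S(i_1,j_1)S(i_2,j_2).
\]
\end{thm}

\begin{proof}
Exchanging the subscripts $3$ and $4$ if necessary, assume that $i_3\le i_4$. We first move the shape of $S(i_2,j_2)$ to the right by $c=j_3-j_2=j_1-j_4$ columns, and take
\begin{align*}
\lambda/\mu&=(m+j_1,(m+1)^{i_1})/((m-1)^{i_1}),\\
\nu/\rho&=(m+j_3,(m+1+c)^{i_2})/((m-1+c)^{i_2},c).
\end{align*}
Then $\mu\subseteq\rho$, and
\[
\lambda\vee\nu=(m+j_1,(m+1+c)^{i_2}),\qquad
\lambda\wedge\nu=(m+j_3,(m+1)^{i_1}).
\]
Theorem \ref{thm-LPP} gives
\begin{equation}\label{eq-step1}
S(i_1,j_3)S(i_2,j_4)\ge_s S(i_1,j_1)S(i_2,j_2).
\end{equation}
This finishes the proof when $i_3=i_1$.

Otherwise $e=i_2-i_3=i_4-i_1$ is positive. Put $L=m+j_1$, move the shape of $S(i_1,j_3)$ down by $e$ rows, and take
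\begin{align*}
\lambda/\mu&=(L^e,m+j_3,(m+1)^{i_1})/(L^e,(m-1)^{i_1}),\\
\nu/\rho&=(m+j_4,(m+1)^{i_2})/((m-1)^{i_2}).
\end{align*}
Since $e\ge1$ and $e+i_1=i_4\le i_2$, we find that
\begin{align*}
(\lambda\vee\nu)/(\mu\vee\rho)&=(L^e,m+j_3,(m+1)^{i_3})/(L^e,(m-1)^{i_3}),\\
(\lambda\wedge\nu)/(\mu\wedge\rho)&=(m+j_4,(m+1)^{i_4})/((m-1)^{i_4}).
\end{align*}
Hence $S(i_3,j_3)S(i_4,j_4)\ge_s S(i_1,j_3)S(i_2,j_4)$. Together with \eqref{eq-step1}, this proves the theorem.
\end{proof}

Our second inequality concerns straight shapes. For $a\ge b\ge1$, let $R(a,b)$ be the Schur function of the partition with column lengths $(a,b,1^{m-1})$.

\begin{lem}\label{lem-R}
For $a\ge b\ge1$, $a'\ge b'\ge1$ and $c\ge0$,
\[
R\bigl(\max(a-c,a'),\max(b-c,b')\bigr)\,R\bigl(\min(a,a'+c),\min(b,b'+c)\bigr)\ge_s R(a,b)R(a',b').
\]
\end{lem}

\begin{proof}
Apply Theorem \ref{thm-LPP} with $\mu=\emptyset$, and with $\lambda$, $\nu$, $\rho$ having column lengths
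\[
(a,b,1^{m-1}),\qquad (a'+c,b'+c,(1+c)^{m-1}),\qquad (c^{m+1})
\]
respectively. The operations $\vee$ and $\wedge$ are union and intersection of diagrams, so they also act coordinatewise on column lengths.
\end{proof}

Finally, for $k\ge1$ and $l\ge0$, define
\begin{equation}\label{eq-z}
z_{k,l}=\sum_{i=0}^{k-1}S(i,k-i)\,h_{l-i}.
\end{equation}
Theorem \ref{thm-key} can be carried through this convolution by the Cauchy-Binet formula, as is customary in the theory of total positivity \cite{Kar}.

\begin{thm}\label{thm-conv}
If $1\le k\le k'$ and $1\le l'\le l$, then $z_{k,l}\,z_{k',l'}\ge_s z_{k,l+1}\,z_{k',l'-1}$.
\end{thm}

\begin{proof}
Put $c=l+1-l'\ge1$, and for every integer $u$ put $a_u=S(u,k-u)$ and $b_u=S(u,k'-u)$. Then $z_{k,r}=\sum_ua_uh_{r-u}$ and $z_{k',r-c}=\sum_ub_{u-c}h_{r-u}$ for $r=l,l+1$. By the Cauchy-Binet formula,
\[
z_{k,l}z_{k',l'}-z_{k,l+1}z_{k',l'-1}
=\sum_{u<v}(a_ub_{v-c}-a_vb_{u-c})(h_{l-u}h_{l+1-v}-h_{l+1-u}h_{l-v}).
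\]
The second factor of a summand is $s_{(l-u,\,l+1-v)}$ if $v\le l+1$, and is zero otherwise. The first factor is clearly Schur positive if $a_vb_{u-c}=0$. If $a_vb_{u-c}\ne0$, then $u\ge c$ and $v<k$, and we take
\begin{align*}
(i_1,j_1)&=(u-c,\,k'-u+c),&(i_2,j_2)&=(v,\,k-v),\\
(i_3,j_3)&=(u,\,k-u),&(i_4,j_4)&=(v-c,\,k'-v+c).
\end{align*}
Here $i_1\le i_3\le i_2$ and $1\le j_2\le j_3\le j_1$, and the sums of the indices agree. Theorem \ref{thm-key} yields $a_ub_{v-c}\ge_s a_vb_{u-c}$. Thus every summand is Schur positive.
\end{proof}

\section{Equivariant invariants of $q$-niform and uniform matroids}\label{sect-4}

We now prove the three conjectures and examine the minors of order three. The coefficients of the equivariant polynomials $P$, $Q$ and $Z$ of $U_{m,d}(q)$ are unipotent, and they have the same images under $\mathrm{ch}$ as those of $U_{m,d}$; see \cite{P19} and \cite[Section 4]{GLXYZ}. Denote these common images by $\mathcal P_{m,d}(t)$, $\mathcal Q_{m,d}(t)$ and $\mathcal Z_{m,d}(t)$. It is enough to verify \eqref{eq-strong} for them.

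When $m=0$, the first two are constant in $t$ and the third is treated in \cite[Theorem 4.13]{GLXYZ}. So we take $m\ge1$ in the proofs.

\subsection{Equivariant Kazhdan-Lusztig polynomials}

Gao, Xie and Yang \cite[Theorem 3.7]{GXY} showed that for $0\le i<d/2$, the coefficient of $t^i$ in $\mathcal P_{m,d}(t)$ is the skew Schur function of shape $(m+d-2i,(d-2i+1)^i)/((d-2i-1)^i)$. As in \cite{GLXYZ}, we rotate this shape by a half turn, which preserves its skew Schur function. This gives
\begin{equation}\label{eq-P}
\mathcal P_{m,d}(t)=\sum_{0\le i<d/2}S(i,d-2i)\,t^i.
\end{equation}

\begin{thm}\label{thm-P}
For all $m\ge0$, $d\ge1$ and prime powers $q$, the equivariant Kazhdan-Lusztig polynomials of $U_{m,d}$ and $U_{m,d}(q)$ are strongly inductively log-concave.
\end{thm}

\begin{proof}
Let $1\le i\le j$ and $j+1<d/2$. Theorem \ref{thm-key} gives
\[
S(i,d-2i)S(j,d-2j)\ge_s S(i-1,d-2i+2)S(j+1,d-2j-2),
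\]
which is \eqref{eq-strong}.
\end{proof}

\subsection{Equivariant inverse Kazhdan-Lusztig polynomials}

By \cite[Theorem 3.2]{GXY},
\begin{equation}\label{eq-Q}
\mathcal Q_{m,d}(t)=\sum_{0\le i<d/2}s_{(m+1,2^i,1^{d-2i-1})}\,t^i=\sum_{0\le i<d/2}R(d-i,i+1)\,t^i.
\end{equation}

\begin{thm}\label{thm-Q}
For all $m\ge0$, $d\ge1$ and prime powers $q$, the equivariant inverse Kazhdan-Lusztig polynomials of $U_{m,d}$ and $U_{m,d}(q)$ are strongly inductively log-concave.
\end{thm}

\begin{proof}
Let $1\le i\le j$ and $j+1<d/2$. We use Lemma \ref{lem-R} twice with $c=j-i+1$, each time taking the first factor as $R(a,b)$ and the second as $R(a',b')$:
\begin{align*}
R(d-i+1,i)\,R(d-j-1,j+2)&\le_s R(d-j,j+2)\,R(d-i,i)\\
&\le_s R(d-i,i+1)\,R(d-j,j+1).
\end{align*}
By \eqref{eq-Q}, this is \eqref{eq-strong}.
\end{proof}

\subsection{Equivariant $Z$-polynomials}

Grouping the flats by rank in the definition of the $Z$-polynomial gives
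\[
\mathcal Z_{m,d}(t)=h_{m+d}\,t^d+\sum_{r=0}^{d-1}h_r\,t^r\,\mathcal P_{m,d-r}(t);
\]
see \cite[Section 4.4]{GLXYZ}. Extend \eqref{eq-z} by setting $z_{0,l}=h_{m+l}$. By \eqref{eq-P}, the coefficient of $t^l$ in $\mathcal Z_{m,k+l}(t)$ is then $z_{k,l}$. Equivariant $Z$-polynomials are palindromic \cite{P21,PXY}. Using this in every rank, we obtain
\begin{equation}\label{eq-sym}
z_{k,l}=z_{l,k}\quad(k,l\ge0),\qquad \mathcal Z_{m,d}(t)=\sum_{k=0}^dz_{k,d-k}\,t^k.
\end{equation}

\begin{thm}\label{thm-Z}
For all $m\ge0$, $d\ge1$ and prime powers $q$, the equivariant $Z$-polynomials of $U_{m,d}$ and $U_{m,d}(q)$ are strongly inductively log-concave.
\end{thm}

\begin{proof}
We must show that
\begin{equation}\label{eq-goal}
z_{i,d-i}\,z_{j,d-j}\ge_s z_{i-1,d-i+1}\,z_{j+1,d-j-1}\qquad(1\le i\le j\le d-1).
\end{equation}
Suppose first that $i\ge2$. We apply Theorem \ref{thm-conv} with $(k,k',l,l')=(i-1,j+1,d-i,d-j)$, then the symmetry \eqref{eq-sym}, and then Theorem \ref{thm-conv} with $(k,k',l,l')=(d-j,d-i,j,i)$:
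\begin{align*}
z_{i-1,d-i+1}\,z_{j+1,d-j-1}&\le_s z_{i-1,d-i}\,z_{j+1,d-j}\\
&=z_{d-j,j+1}\,z_{d-i,i-1}\\
&\le_s z_{d-j,j}\,z_{d-i,i}.
\end{align*}
By \eqref{eq-sym} again, this is \eqref{eq-goal}.

Replacing $(i,j)$ by $(d-j,d-i)$ does not change \eqref{eq-goal}, so the inequality also holds when $j\le d-2$. In the remaining case $(i,j)=(1,d-1)$, it reads $(h_{m+1}h_{d-1})^2\ge_s h_{m+d}^2$. This follows from $h_{m+1}h_{d-1}\ge_s h_{m+d}$.
\end{proof}

\subsection{Minors of order three}

A polynomial with nonnegative coefficients is real-rooted exactly when its Toeplitz matrix is totally nonnegative \cite{Kar}. It is therefore natural to ask whether all Toeplitz minors of our three polynomials are Schur positive. This is trivially so in degree at most one. In every other case with $m\ge1$ the answer is negative.

\begin{thm}\label{thm-three}
Let $m\ge1$, and let $\sum_{i=0}^Nf_it^i$ be one of $\mathcal P_{m,d}(t)$, $\mathcal Q_{m,d}(t)$ and $\mathcal Z_{m,d}(t)$. If $N\ge2$, then some $3\times3$ minor of $(f_{c-r})_{r,c\ge0}$ is not Schur positive.
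\end{thm}

\begin{proof}
It suffices to find a ring homomorphism that is nonnegative on all Schur functions and negative on some minor. For the sequence consisting of $N+1$ ones, the minor with rows $0,1,2$ and columns $1,N,N+1$ is
\begin{equation}\label{eq-minor}
\det\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}=-1.
\end{equation}
Evaluation at $(1,0,0,\dots)$ sends each $h_r$ with $r\ge0$ to $1$, and sends $S(i,j)$ to $0$ for $i\ge1$. So it sends every $z_{k,l}$ to $1$, and \eqref{eq-minor} settles the case of $\mathcal Z_{m,d}(t)$.

For the other two cases, define a homomorphism $\psi$ by $\sum_r\psi(h_r)x^r=(1+x)^2/(1-x)$. Then $\psi(s_\lambda)$ is the hook Schur function of Berele and Regev \cite{BR} in one even and two odd variables, all set equal to $1$. It is nonnegative, and it vanishes when $\lambda_2>2$. When $\lambda_1\ge2\ge\lambda_2$, their factorization formula gives
\[
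\psi(s_\lambda)=4\,s_{(\lambda_1'-1,\lambda_2'-1)}(1,1)=4(\lambda_1'-\lambda_2'+1),
\]
where $\lambda'$ is the conjugate partition. By \cite[Theorem 3.1]{GPY} and \eqref{eq-P},
\[
S(i,j)=\sum_{b=1}^{\min(m,j)}s_{(m+j-b+1,\,b+1,\,2^{i-1})}\qquad(i,j\ge1).
\]
Only the term $b=1$ survives $\psi$, and also $\psi(h_{m+j})=4$. Hence $\psi$ sends every coefficient of $\mathcal P_{m,d}(t)$ to $4$, and \eqref{eq-minor} applies again.

For $\mathcal Q_{m,d}(t)$ we have $d\ge5$ and $\psi(f_i)=4(d-2i)$ for $0\le i\le N$. The minor with rows $0,1,2$ and columns $1,2,3$ is $f_1^3-2f_0f_1f_2+f_0^2f_3$. Its image is $-3\cdot4^3$ if $d=5$, and $-(4d+8)\cdot4^3$ if $d\ge6$.
\end{proof}

\section{Real zeros for $q$-niform matroids}\label{sect-5}

By Theorem \ref{thm-three}, real-rootedness cannot be deduced from the Schur positivity of all minors. We prove it by combining Section \ref{sect-3} with special properties of the homomorphism $\varphi$. Fix $m\ge1$ and a prime power $q$, and write
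\[
\sigma(i,j)=\varphi(S(i,j)),\qquad \zeta_{k,l}=\varphi(z_{k,l}).
\]
Taking dimensions in \eqref{eq-P} and \eqref{eq-sym} gives
\begin{equation}\label{eq-dims}
\frac{P_{U_{m,d}(q)}(t)}{[m+d]!}=\sum_{0\le i<d/2}\sigma(i,d-2i)\,t^i,\qquad
\frac{Z_{U_{m,d}(q)}(t)}{[m+d]!}=\sum_{k=0}^d\zeta_{k,d-k}\,t^k.
\end{equation}
For either family, let $\rho_i^{(d)}$ be the coefficient of $t^{i-1}$ divided by the coefficient of $t^i$ in rank $d$, where $i$ runs from $1$ to the degree. We shall show that
\begin{equation}\label{eq-chain}
\rho_i^{(d)}>q^2\rho_i^{(d+1)}\qquad\text{and}\qquad\rho_{i+1}^{(d+1)}>q^2\rho_i^{(d)}
\end{equation}
whenever both sides are defined.

\subsection{Kazhdan-Lusztig polynomials}

\begin{lem}\label{lem-sigma}
For $i\ge0$ and $j\ge2$, we have $\sigma(i,j)^2>q\,\sigma(i,j-1)\sigma(i,j+1)$.
\end{lem}

\begin{proof}
Since $[m+i+j+1]>q[m+i+j]$, it is enough to prove that $[m+i+j]!\,\sigma(i,j)$ is log-concave in $j\ge1$. For $i=0$ this sequence is constant, so let $i\ge1$.

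For $k\ge1$, let $D_k=\det(\varphi(h_{a-b}))$, where the rows are indexed by $a=k,i,i-1,\dots,1$ and the columns by $b=i-1,\dots,1,0,-m$. The Jacobi-Trudi identity gives $D_k=\sigma(i,k-i)$ for $k>i$. For $1\le k\le i$ two rows coincide, so $D_k=0$.

Expansion along the first row writes $D_k$ as a linear combination of the numbers $\varphi(h_{k-b})$, with coefficients independent of $k$. For each column index $b$ we have
\[
[k+m]\,\varphi(h_{k-b})-\varphi(h_{k-1-b})=q^{k-b}[m+b]\,\varphi(h_{k-b}).
\]
The right side vanishes for $b=-m$. For $0\le b<i$, the number $[k]!\,\varphi(h_{k-b})=[k][k-1]\cdots[k-b+1]$ is a polynomial in $q^k$ of degree $b$. Consequently there is a polynomial $\pi$ of degree at most $i-1$ such that
\[
[k+m]D_k-D_{k-1}=\frac{q^k\,\pi(q^k)}{[k]!}\qquad(k\ge2).
\]
The left side is zero for $2\le k\le i$ and positive for $k=i+1$. Therefore $\pi(q^k)=C\prod_{r=2}^i[k-r]$ for a constant $C>0$. Multiplying by $[k+m-1]!$ and telescoping, we obtain
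\[
[m+i+j]!\,\sigma(i,j)=C\sum_{k=i+1}^{i+j}q^k\prod_{r=1}^{m-1}[k+r]\prod_{r=2}^{i}[k-r].
\]
By \eqref{eq-qint}, the summands are positive and log-concave in $k$. Lemma \ref{lem-elem}(i) completes the proof.
\end{proof}

\begin{prop}\label{prop-P}
The polynomials $P_{U_{m,d}(q)}(t)$ satisfy \eqref{eq-chain}.
\end{prop}

\begin{proof}
Put $j=d-2i\ge1$, so that $\rho_i^{(d)}=\sigma(i-1,j+2)/\sigma(i,j)$. Theorem \ref{thm-key}, followed by two applications of Lemma \ref{lem-sigma}, gives
\[
\frac{\sigma(i,j+1)}{\sigma(i,j)}\ge\frac{\sigma(i-1,j+1)}{\sigma(i-1,j)}>q^2\,\frac{\sigma(i-1,j+3)}{\sigma(i-1,j+2)}.
\]
This is the first inequality in \eqref{eq-chain}. The ratio $\rho_{i+1}^{(d+1)}=\sigma(i,j+1)/\sigma(i+1,j-1)$ is defined when $j\ge2$. In that case the same two results give
\[
\sigma(i-1,j+2)\,\sigma(i+1,j-1)\le\sigma(i,j+2)\,\sigma(i,j-1)<q^{-2}\,\sigma(i,j+1)\,\sigma(i,j),
\]
which is the second inequality.
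\end{proof}

\subsection{$Z$-polynomials}

We need an explicit formula for the coefficients. For integers $x$, $k$, $l$ and $r\ge0$, put
\[
u_r(x)=\frac{[x][x+1]\cdots[x+r-1]}{[r]!},\qquad
F(k,l)=\sum_{r=0}^{m-1}q^{2r}[m-r]\,u_r(k)\,u_r(l),
\]
with $u_0(x)=1$. Single-sum formulas for the $Z$-polynomials of uniform matroids appear in \cite{GLuXYZ}. The proof below uses the principle, due to Braden and Vysogorets \cite{BV}, that $Z$ is determined by palindromicity and the degree bound on $P$.

\begin{thm}\label{thm-formula}
For all $k,l\ge0$,
\begin{equation}\label{eq-formula}
\zeta_{k,l}=\frac{[m-1]!\,[k+l]!}{[k]!\,[l]!\,[k+m]!\,[l+m]!}\,F(k,l).
\end{equation}
\end{thm}

\begin{proof}
Both sides are symmetric in $k$ and $l$, and both equal $1/[l+m]!$ when $k=0$. Fix $k\ge1$. By \eqref{eq-z},
\[
[l]!\,\zeta_{k,l}=\sum_{i=0}^{k-1}\sigma(i,k-i)\,[l][l-1]\cdots[l-i+1]
\]
is a polynomial in $q^l$ of degree less than $k$. We claim that so is $F(k,l)\,[k+l]!/[l+m]!$. Granting this, we argue by induction on $k$. By symmetry and the induction hypothesis, \eqref{eq-formula} holds for $l=0,\dots,k-1$. These $k$ values determine a polynomial of degree less than $k$, so it holds for all $l$.

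As a polynomial in $q^l$, the sum $F(k,l)$ has degree at most $m-1$. This proves the claim when $k\ge m$. When $k<m$, we must check that $F(k,l)$ is divisible by $[l+k+1]\cdots[l+m]$, that is, that $F(k,-p)=0$ for $k<p\le m$. We have
\[
u_r(-p)=(-1)^rq^{\binom r2-pr}\,\frac{[p]!}{[r]!\,[p-r]!}\quad(0\le r\le p),\qquad u_r(-p)=0\quad(r>p).
\]
Since $[m-r]$ vanishes at $r=m$, the sum defining $F(k,-p)$ may be taken over $0\le r\le p$. Now
\[
q^{2r}[m-r]\,u_r(k)=\frac{q^{m+r}-q^{2r}}{q-1}\cdot\frac{[r+1]\cdots[r+k-1]}{[k-1]!}
\]
is a linear combination, with coefficients independent of $r$, of the powers $q^{er}$ with $1\le e\le k+1$. For each such $e$ we have $1\le e\le p$, so the $q$-binomial theorem gives
\[
\sum_{r=0}^pq^{er}u_r(-p)=\prod_{a=0}^{p-1}(1-q^{a+e-p})=0.
\]
The claim follows.
\end{proof}

\begin{prop}\label{prop-Z}
The polynomials $Z_{U_{m,d}(q)}(t)$ satisfy \eqref{eq-chain}.
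\end{prop}

\begin{proof}
We first show that, for fixed $k\ge0$, the ratio $F(k+1,l-1)/F(k,l)$ is weakly increasing in $l\ge1$. For $k=0$ the denominator is the constant $[m]$, and the assertion is clear.

Let $k\ge1$, and put $w_r=q^{2r}[m-r]u_r(k)$ for $0\le r\le m-1$. This sequence is positive. It is log-concave by \eqref{eq-qint}, because $u_r(k)=[r+1]\cdots[r+k-1]/[k-1]!$. The generating function $\sum_ru_r(l)x^r=\prod_{a=0}^{l-1}(1-q^ax)^{-1}$ shows that $u_s(l)=\sum_{r=0}^sq^ru_r(l-1)$. Hence
\[
\frac{F(k+1,l-1)}{F(k,l)}=\frac{\sum_{r=0}^{m-1}a_r\,u_r(l-1)}{\sum_{r=0}^{m-1}b_r\,u_r(l-1)},
\qquad\text{where}\quad a_r=\frac{[k+r]}{[k]}\,w_r,\quad b_r=q^r\sum_{s=r}^{m-1}w_s.
\]
The quantity $q^{-r}[k+r]$ increases with $r$, so Lemma \ref{lem-elem}(i) shows that $a_r/b_r$ is weakly increasing. The ratio $u_r(l-1)/u_r(l)$ equals $1$ for $r=0$ and $[l-1]/[l+r-1]$ for $r\ge1$, so it is weakly decreasing in $r$. Lemma \ref{lem-elem}(ii) now proves the assertion.

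By Theorem \ref{thm-formula},
\[
\frac{\zeta_{k+1,l-1}}{\zeta_{k,l}}=\frac{[l]\,[l+m]}{[k+1]\,[k+m+1]}\cdot\frac{F(k+1,l-1)}{F(k,l)}.
\]
When $l$ increases by one, this grows by a factor greater than $q^2$. For $(k,l)=(i-1,d-i+1)$ the left side is $1/\rho_i^{(d)}$, so we obtain the first inequality in \eqref{eq-chain}. Palindromicity gives $\rho_i^{(d)}=1/\rho_{d+1-i}^{(d)}$ in every rank. Therefore
\[
\rho_{i+1}^{(d+1)}=1/\rho_{d+1-i}^{(d+1)}>q^2/\rho_{d+1-i}^{(d)}=q^2\rho_i^{(d)}.\qedhere
\]
\end{proof}

\subsection{Real-rootedness and interlacing}

We can now prove result (III). For $m=0$ the Kazhdan-Lusztig polynomial is $1$, and the $Z$-polynomial is covered by \cite[Proposition 5.5]{PXY}. So only positive corank remains.

\begin{thm}\label{thm-real}
Fix $m\ge1$ and a prime power $q$. Let $f_d(t)$, for $d\ge1$, be either the family $P_{U_{m,d}(q)}(t)$ or the family $Z_{U_{m,d}(q)}(t)$, and write $f_d(t)=\sum_{i=0}^Na_it^i$.
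\begin{itemize}
\item[(i)] We have $a_i^2>q^4a_{i-1}a_{i+1}$ for $1\le i\le N-1$.
\item[(ii)] All zeros of $f_d(t)$ are simple and negative.
\item[(iii)] If $-\alpha_1>-\alpha_2>\cdots$ are the zeros of $f_d(t)$ and $-\beta_1>-\beta_2>\cdots$ are those of $f_{d+1}(t)$, then $\beta_1<\alpha_1<\beta_2<\alpha_2<\cdots$.
\end{itemize}
For each $q$ and each of the two families, the constant $q^4$ in (i) cannot be increased, already for $m=1$.
\end{thm}

\begin{proof}
By Propositions \ref{prop-P} and \ref{prop-Z}, each term of the sequence
\[
\rho_1^{(d+1)},\ \rho_1^{(d)},\ \rho_2^{(d+1)},\ \rho_2^{(d)},\ \dots
\]
is more than $q^2$ times the preceding one. Thus $\rho_{i+1}^{(d)}>q^4\rho_i^{(d)}$, which is (i). Lemma \ref{lem-hut} then gives (ii). It also places $\alpha_i$ in $(\rho_i^{(d)}/2,\,2\rho_i^{(d)})$ and $\beta_i$ in $(\rho_i^{(d+1)}/2,\,2\rho_i^{(d+1)})$. Since $q^2\ge4$, these intervals are disjoint and occur in the order asserted in (iii).

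Finally, let $m=1$. Then $F(k,l)=1$, and \eqref{eq-formula} gives
\[
\frac{\zeta_{k,l}^2}{\zeta_{k-1,l+1}\,\zeta_{k+1,l-1}}=\frac{[k+2]\,[l+2]}{[k]\,[l]},
\]
which tends to $q^4$ as $k,l\to\infty$. Also $S(i,j)=s_{(j+1,2^i)}$, so the $q$-hook length formula (see \cite[I.3, Example 2]{Mac}) gives
\[
\sigma(i,j)=\frac{q^{i(i+1)}}{[i]!\,[i+1]!\,[j-1]!\,[i+j]\,[i+j+1]}.
\]
It follows that
\[
\frac{\sigma(i,j)^2}{\sigma(i-1,j+2)\,\sigma(i+1,j-2)}
=\frac{[i+2]}{q^2\,[i]}\cdot\frac{[j]\,[j+1]}{[j-2]\,[j-1]}\cdot\frac{[i+j-1]\,[i+j+2]}{[i+j]\,[i+j+1]},
\]
which tends to $q^4$ as $i,j\to\infty$.
\end{proof}

\begin{rem}\label{rem-open}
The equivariant log-concavity conjectures of \cite{GPY} and \cite{PXY} use the tensor product in place of the induction product. For symmetric groups they concern Kronecker products, to which Theorem \ref{thm-LPP} does not apply. Our results neither prove nor disprove these conjectures for $U_{m,d}$ or $U_{m,d}(q)$.
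\end{rem}

\end{document}
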